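# On a chemotaxis system with critical gradient dependent coefficient: mass, profile and rate of the collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial solutions of a Keller–Segel system in a ball of $\mathbb R^N$, $N\ge3$, whose chemotactic term behaves like
$$-\operatorname{div}\left(\chi u|\nabla v|^{p-2}\nabla v\right),\qquad p=\frac N{N-1}.$$
The equation for the signal has a relaxation time $\tau\ge0$. For $\tau=0$, and for $\tau$ small in terms of the mass, we prove that every finite time blow-up has the same form. A Dirac measure of explicit mass $m_c$ appears, the inner profile is an explicit steady state, and $(T-t)^{N-1}\|u(t)\|_{L^\infty}$ has a finite positive limit. For every $\tau\ge0$ and every mass larger than $m_c$, such a collapse exists and is stable under radial perturbations.

**Keywords:** chemotaxis, flux limitation, critical mass, blow-up rate.

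## 1. Introduction

Cells that move towards a chemical which they secrete can form aggregates. In the model of Keller and Segel [10] their velocity is proportional to the gradient of the chemical. Models with flux limitation weaken this response for steep gradients, see Bellomo and Winkler [1] and Perthame, Vauchelet and Wang [16]. We consider
$$u_t-\Delta u=-\operatorname{div}\big(u\,b(\nabla v)\big),\qquad x\in\Omega,\ t>0,\tag{1.1}$$
$$\tau v_t-\Delta v+\beta v=u-(1-\beta)\frac m{|\Omega|},\qquad x\in\Omega,\ t>0,\tag{1.2}$$
with boundary and initial conditions
$$\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0.\tag{1.3}$$
Here $\tau\ge0$, $\beta\in\{0,1\}$ and $m=\int_\Omega u_0$. If $\tau=\beta=0$ we require $\int_\Omega v=0$. The usual choices of $b(\xi)$ are $\chi|\xi|^{p-2}\xi$ and $\chi(1+|\xi|^2)^{(p-2)/2}\xi$, and the following is known about them.

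- For $\tau=0$ and $p<N/(N-1)$, solutions are bounded, see Negreanu and Tello [14]. Yan and Li [22] obtained the same range for $\tau=1$.
- For $\tau=0$ and $N/(N-1)<p<2$, radial solutions can blow up, see Winkler [21] and Tello [20].
- For $\tau=0$ and $p=N/(N-1)$, Zhang et al. proved boundedness for small mass and radial blow-up for large mass, see the account in Zhou and Liu [23].

For $N=2$ the critical exponent gives the classical system. Its collapse was constructed by Herrero and Velázquez [7], [8]. For the parabolic-elliptic equation, the stability of the collapse is due to Raphaël and Schweyer [17] and Collot, Ghoul, Masmoudi and Nguyen [4], and its universality among radial solutions to Mizoguchi [12] and Buseghin and Collot [2]. For $N\ge3$ we know of no published description of the critical singularity, even when $\tau=0$. When $\tau>0$, the comparison principle used in [20] and the classical free energy are both unavailable.

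We assume throughout that
$$N\ge3,\qquad p=\frac N{N-1},\qquad \Omega=B_L(0),\tag{1.4}$$
and that $b(\xi)=\tilde\chi(|\xi|)\xi$ is continuous on $\mathbb R^N$ and satisfies
$$\big|b(\xi)-\chi|\xi|^{p-2}\xi\big|\le C(1+|\xi|)^{p-2}\quad\text{for some }\chi>0.\tag{1.5}$$
This covers both choices above. The data are radial, with
$$0<u_0\in C(\overline\Omega)\quad\text{and, if }\tau>0,\quad v_0\in C^1(\overline\Omega),\ \ \frac{\partial v_0}{\partial n}=0.\tag{1.6}$$

A *solution* is a maximal radial weak solution for which $u$ and $\nabla v$ are continuous on $\overline\Omega\times[0,T)$. Solutions exist by Schauder's theorem applied to the variation of constants formula. They satisfy $u>0$, they conserve mass, and $u$ is unbounded if $T<\infty$. They are unique if $b$ is locally Lipschitz, but we do not use uniqueness.

Set
$$m_c=|\partial B_1|\left(\frac{N^2}{(N-1)\chi}\right)^{N-1},\qquad U(x)=\frac{m_c}{|B_1|}\left(1+|x|^{\frac N{N-1}}\right)^{-N}.$$
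A solution undergoes a *standard collapse* if $T<\infty$ and there are $c_0>0$ and $u_*\in L^1(\Omega)$ such that, as $t\to T$,
$$u(\cdot,t)\rightharpoonup m_c\delta_0+u_*\quad\text{as measures},\tag{1.7}$$
$$\sup_{x\in\Omega}\Big|\lambda(t)^Nu(x,t)-U\Big(\frac x{\lambda(t)}\Big)\Big|\to0\quad\text{with}\quad\lambda(t)\sim\big(c_0(T-t)\big)^{\frac{N-1}N},\tag{1.8}$$
and, as $r\to0$,
$$\int_{B_r}u_*\sim\frac{(N-1)^2}{2(N-2)}\,c_0\,m_c\,r^{\frac{N-2}{N-1}}.\tag{1.9}$$
In this case $\|u(t)\|_{L^\infty}\sim U(0)\big(c_0(T-t)\big)^{1-N}$. This is faster than the self-similar rate $(T-t)^{-N/2}$ and, unlike the planar rate, it is a pure power.

**Theorem 1.1.** *Assume (1.4)–(1.6). For every $\bar m>0$ there is $\tau_0(\bar m)>0$ such that, if $0\le\tau\le\tau_0(\bar m)$, every solution of mass $m\le\bar m$ which blows up in finite time undergoes a standard collapse.*

**Theorem 1.2.** *Assume (1.4) and (1.5), and let $\tau\ge0$ and $m>m_c$ be arbitrary. There is a set of data (1.6), open in $C\times C^1$ (in $C$ if $\tau=0$) and containing data of mass $m$, for which every solution undergoes a standard collapse.*

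Since $u_*\not\equiv0$ by (1.9), the two theorems give the threshold.

**Corollary 1.3.** *For $0\le\tau\le\tau_0(m_c)$, a solution of mass $m$ which blows up in finite time exists if and only if $m>m_c$.*

We claim no novelty for the steady state $U$, nor for the role of $m_c$ as a threshold when $\tau=0$. To our recollection both appear, for related radial problems, in work of Kohatsu and Senba. We do not know whether Theorem 1.1 holds for large $\tau$.

In Section 2 we introduce two quantities which measure the distance to the steady states without reference to their scale. In Section 3 we show that they decay at the origin. The key fact is that the linearized system is dissipative for every $\tau$, by a Hardy inequality. Section 4 derives the rate, and Section 5 completes the proofs.

Several tools are borrowed: the mass function [9], moment inequalities [13], parabolic rescaling at a collapse [19], perturbation in $\tau$ [6], estimates by scaling and contradiction [18], and iterated Caccioppoli inequalities for ancient solutions [3].

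## 2. A priori estimates

Multiplying $u$ and $v$ by $\chi^{N-1}$, we may assume $\chi=1$. Constants may always depend on $N$, $L$ and $b$. We write
$$q=p-1=\frac1{N-1},\qquad\kappa=2-p\in[\tfrac12,1),\qquad\theta=\tfrac18,\qquad\mathcal L=\partial_r^2-\frac{N-1}r\partial_r,$$
$$M(r,t)=\int_0^ru(\rho,t)\rho^{N-1}d\rho,\qquad W=-r^{N-1}v_r,\qquad V=-x\cdot b(\nabla v).$$
Then $M(L,t)$ is constant, $W(L,t)=0$, and
$$M_t=\mathcal LM+\frac VrM_r,\qquad\tau W_t=\mathcal L(W-M)-\beta W.\tag{2.1}$$
By linear theory [11], $M\in W^{2,1}_{j,\rm loc}((0,L]\times(0,T))$ for all $j<\infty$.

Let $g(\mu)=N\mu-\mu^p/p$ and $\mu_*=m_c/|\partial B_1|$, so that $\mu_*^q=Np=N+p$. The function $g$ is strictly concave, with $g(0)=g(\mu_*)=0$ and $g'(\mu_*)=-p$. The nonnegative nondecreasing solutions of $rM'=g(M)$ on $(0,\infty)$ are
$$0,\qquad\mu_*,\qquad M_\lambda(r)=\mu_*\big(1+(\lambda/r)^p\big)^{1-N}\quad(\lambda>0).\tag{2.2}$$
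Here $M_\lambda$ is the mass function of $\lambda^{-N}U(x/\lambda)$. We define the *defects*
$$P=rM_r-g(M),\qquad Y=M-W,\qquad Z=|P|+|Y|.$$
They are continuous, and $Z=O(r^{N-1})$ locally uniformly in $t<T$. Put $\mathcal E=(V-M^q)M_r$. From (2.1) we obtain
$$Q:=rM_t=P_r+\mathcal E,\qquad P_t=Q_r-\frac{N+1-M^q}rQ,\qquad\tau Y_t=\mathcal LY+\frac{\tau Q}r+\beta W.\tag{2.3}$$

Assumption (1.5) gives
$$\big|V-|W|^{q-1}W\big|\le C\min\{r,\,r^2|W|^{q-1}\},\qquad|\mathcal E|\le C(|Y|+r^2)(M^q)_r.\tag{2.4}$$
For the second bound, regard $b$ as an odd function on $\mathbb R$. Distinguishing $z\ge z_0/2$ from $z<z_0/2$, we find $|b(z)-z_0^q|\le Cz_0^{q-1}(|z-z_0|+1)$ for $z_0>0$. Then take $z=r^{1-N}W$ and $z_0=r^{1-N}M$.

**Lemma 2.1.** *(i) Let $K_0$ bound $m$, $\tau$, $r^Nu_0$ and, if $\tau>0$, $|W(\cdot,0)|$. There is $K=K(K_0)$ such that*
$$M+rM_r+|W|\le K,\qquad r|M(r,t)-M(r,t')|\le K|t-t'|^{1/2}.\tag{2.5}$$
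*If $\tau=0$, then $|Y|\le Cmr^2$.*

*(ii) Let $\tau\le1$, $m\le\bar m$ and $T<\infty$. Then (2.5) holds with a constant $K(\bar m)$ for $r$ below a positive number depending on the solution. Moreover,*
$$\limsup_{r\to0}\ \sup_{t<T}|Y(r,t)|\le K(\bar m)\sqrt\tau.$$

**Proof.** We first restrict time to a compact subinterval $[0,t_1]$ of $[0,T)$. Let $H(r)$ be the supremum over $t\ne t'$ of $rM_r+r|M(r,t)-M(r,t')|/|t-t'|^{1/2}$. Let $w(r)$ be the supremum of $|W|$ over radii in $[r/2,2r]$ and over time.

After rescaling lengths by $r/(1+w(r)^q)$, the equation for $M$ has bounded drift near $r$. The local gradient and time Hölder estimates [11], valid up to $r=L$ and $t=0$, give
$$H(r)\le Cm\big(1+w(r)^q\big)+C\sup_{r/2\le\rho\le2r}\rho^Nu_0(\rho).\tag{2.6}$$

Regard $\tilde W=r^{-N}W$ and $\tilde M=r^{-N}M-L^{-N}M(L)$ as radial functions on the ball of radius $L$ in $\mathbb R^{N+2}$. They vanish on the boundary and satisfy $\tau\tilde W_t=(\Delta-\beta)\tilde W-\Delta\tilde M$. The origin is removable because both are $O(1/r)$. If $\mathcal S$ is the Dirichlet semigroup of $\Delta-\beta$, then
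$$\begin{aligned}(\tilde W-\tilde M)(t)={}&\mathcal S(t/\tau)\big(\tilde W(0)-\tilde M(t)\big)-\beta\int_0^{t/\tau}\mathcal S(\sigma)\tilde M(t)\,d\sigma\\&-\int_0^{t/\tau}\Delta\mathcal S(\sigma)\big[\tilde M(t-\tau\sigma)-\tilde M(t)\big]d\sigma.\end{aligned}$$
For $\tau=0$ only the second term remains, with upper limit $\infty$.

The kernels of $\mathcal S(\sigma)$ and $\sigma\Delta\mathcal S(\sigma)$ have Gaussian upper bounds [15, Chapter 6]. These operators therefore send a function bounded by $r^{-j}$, $0<j<N+2$, to one bounded by $C(r+\sqrt\sigma)^{-j}$. Using $j=N$ and $j=N+1$, we get
$$|Y|\le CK_0\Big(1+\frac{\sqrt{t/\tau}}r\Big)^{-N}+Cmr^2+C\sqrt\tau\,\sup H.\tag{2.7}$$
Together with (2.6) this yields $\sup|W|\le C(K_0)(1+\sup|W|^q)$. Since $q<1$ and $t_1$ is arbitrary, (i) follows.

Splitting the source at a radius $\rho$, we may replace $\sup H$ in (2.7) by $\sup_{(0,\rho)}H+(r/\rho)\sup H$. Let $\bar H,\bar W,\bar Y$ be the upper limits as $r\to0$ of $H$, $\sup_t|W|$ and $\sup_t|Y|$. Times $t\le T/2$ do not contribute to $\bar Y$. Hence
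$$\bar H\le C\bar m(1+\bar W^q),\qquad\bar Y\le C\sqrt\tau\,\bar H,\qquad\bar W\le C\bar m+\bar Y,$$
which proves (ii). ∎

In particular $Z$ is bounded. If $T<\infty$, parabolic regularity shows that $M(\cdot,t)$ converges in $C^1_{\rm loc}((0,L])$ as $t\to T$. We call the limit $M(\cdot,T)$.

**Lemma 2.2.** *Let $T<\infty$ and $S(t)=\sup_{t'\le t}\|u(t')\|_\infty$. There are $C,R,c>0$ such that, for $t$ close to $T$,*
$$\|b(\nabla v(t))\|_\infty\le CS(t)^{1/N},\qquad M\big(RS(t)^{-1/N},t'\big)\ge c\quad\text{for some }t'\le t.$$
*Moreover, $t'\to T$ as $t\to T$.*

**Proof.** The usual estimates for the Neumann heat semigroup give
$$\|\nabla v(t)\|_\infty\le C+C\int_0^\infty\min\big\{\sigma^{-1/2}S(t),\,m\sigma^{-(N+1)/2}\big\}d\sigma\le CS(t)^{1-1/N}.$$
This implies the first bound.

Write $S(t)=\ell^{-N}=\|u(t_1)\|_\infty$ with $t_1\le t$. Put $h=(\varepsilon\ell)^2$ and $t'=t_1-h$. By variation of constants and $u\le Kr^{-N}$,
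$$\ell^{-N}\le\|e^{h\Delta}u(t')\|_\infty+C\varepsilon\ell^{-N}\le\big(C\varepsilon^{-N}M(R\ell,t')+KR^{-N}+C\varepsilon\big)\ell^{-N}.$$
Choose $\varepsilon$ small and $R$ large. Finally, $t'\to T$ because $S(t)\to\infty$. ∎

**Lemma 2.3.** *For $\mu_*<\mu<M(L)$, define $r_\mu(t)$ by $M(r_\mu,t)=\mu$ and put $I_\mu(t)=\int_0^L(\mu-M)_+\,r\,dr$. Then*
$$I_\mu'\le-p(\mu-\mu_*)+C\int_0^{r_\mu}(|Y|+r^2)(M^q)_r\,dr.$$

**Proof.** Integrate $rM_t=P_r+\mathcal E$ over $(\varepsilon,r_\mu)$ and let $\varepsilon\to0$. This gives $I_\mu'=-P(r_\mu)-\int_0^{r_\mu}\mathcal E$ almost everywhere. Now use $-P(r_\mu)\le g(\mu)\le-p(\mu-\mu_*)$ and (2.4). ∎

**Remark 2.4.** Fix $1<\nu<1/(1-q)$, so that $\nu<2$. Let $w$ be a bounded continuous solution of
$$w_t=Dw_{rr}+\partial_rf_1+f_2\quad\text{in }I\times(t_1,t_2),\qquad f_1,f_2\in L^\infty_tL^\nu_r.$$
Multiply by a cutoff and use the one-dimensional heat kernel. On compact subintervals of $I$ we obtain $w_r\in L^\nu$ and $w=w^1+w^2$, where

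- $w^1$ solves the heat equation on $\mathbb R$ and $|w^1|\le\sup_I|w(\cdot,t_1)|$;
- $w^2$ is Hölder continuous on $[t_1,t_2]$ and vanishes at $t_1$.

All norms are controlled by those of $w$, $f_1$ and $f_2$.

This applies away from $r=0$ to the equation for $P$ in (2.3), and to that for $Y$ if $\tau>0$. Indeed, we write $M^qP_r=(M^qP)_r-P(M^q)_r$, use (2.4), and note that (2.5) gives
$$\int_I\big((M^q)_r\big)^\nu dr\le C\int_IM^{(q-1)\nu}M_r\,dr\le C.$$

**Lemma 2.5.** *Let $D>0$, $0<a<k_0+1$ and $c=2D(k_0+1-a)$. Let $w$ be continuous on $[0,\rho]\times[t_0-\rho^2/c,t_0]$, vanish at $r=0$, and solve*
$$w_t=D\Big(w_{rr}-\frac krw_r\Big)+f,$$
*where $k=k(r,t)\ge k_0$ is bounded and $|f|\le Fr^{a-2}$. Then*
$$|w(r,t_0)|\le\big(\rho^{-a}\sup|w|+CF\big)r^a.$$
*In particular, such a solution on $[0,\infty)\times(-\infty,0]$ vanishes if $f=0$ and $|w|\le C(1+r+|t|^{1/2})^\gamma$ with $\gamma<k_0+1$.*

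**Proof.** Put $t_1=t_0-\rho^2/c$. In the region $r^2<c(t-t_1)$ the function
$$\sup|w|\Big(\frac{r^2}{c(t-t_1)}\Big)^{a/2}+\frac{2F}{ac}r^a$$
is a supersolution, and it dominates $|w|$ on the parabolic boundary. For the last assertion, take $a>\gamma$ and let $\rho\to\infty$. ∎

## 3. Decay of the defects at the origin

We begin with a Liouville theorem for the linearization of (2.3).

**Lemma 3.1.** *Let $\tau>0$ and let $M$ be one of the functions (2.2). Suppose that*
$$P_t=Q_r-\frac{N+1-M^q}rQ,\qquad Y_t=\frac1\tau\mathcal LY+\frac Qr,\qquad Q=P_r-(M^q)_rY\tag{3.1}$$
*in $(0,\infty)\times(-\infty,0]$, and that $|P|+|Y|\le Cr^\theta$. Then $P=Y=0$.*

**Proof.** The solution is smooth by parabolic regularity. If $M$ is constant, Lemma 2.5 with $k_0+1=\kappa$ gives $P=0$, and then with $k_0+1=N$ it gives $Y=0$. Otherwise we may assume $M=M_1$ by scaling.

*Step 1. Behaviour at the origin.* Near $r=0$ we have $(M^q)_r=O(r^{p-1})$, $(M^q)_{rr}=O(r^{p-2})$ and $N+1-M^q\ge N-1$.

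Suppose that $|P|+|Y|=O(r^a)$ uniformly in $t$. Scaled interior estimates give $\partial_r^j(P,Y)=O(r^{a-j})$. The terms containing $Y$ in the equation for $P$ are then $O(r^{a+p-2})$. Lemma 2.5 yields $P=O(r^{a'})$ with $a'=\min\{a+p,N-\frac14\}$. The interior gradient estimate gives $Q/r=O(r^{a'-2})$, and Lemma 2.5 yields $Y=O(r^{a'})$.

After finitely many steps we reach $a=N-\frac14>\frac{N+2}2$. This makes the integrals below converge and removes the boundary terms at $r=0$.

*Step 2. Dissipation.* Introduce the weights
$$\pi_1=\frac1{r\,g(M)}=c\,r^{-N-1}(1+r^p)^N,\qquad\pi_2=\frac{qM^{q-1}}r=c'\,r^{-1}(1+r^{-p})^{N-2}.$$
Then $\pi_1P_t=(\pi_1Q)_r$ and $\pi_2/r=\pi_1(M^q)_r$. Write $X=(P,Y)$. Let $\tilde X=(\tilde P,\tilde Y)$ have bounded support and the decay of Step 1, and put $\tilde Q=\tilde P_r-(M^q)_r\tilde Y$. Then
$$\int\big(\pi_1P_t\tilde P+\pi_2Y_t\tilde Y\big)dr=-\mathfrak a(X,\tilde X),\tag{3.2}$$
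where
$$\mathfrak a(X,\tilde X)=\int\pi_1Q\tilde Q\,dr+\frac1\tau\int\Big[\pi_2Y_r\tilde Y_r+\Big(\pi_2'+\frac{N-1}r\pi_2\Big)Y_r\tilde Y\Big]dr.$$

By the binomial formula, $\pi_2$ is a positive combination of powers $r^{-j}$ with $1\le j\le N+1-p<N$. For each of them, Hardy's inequality $\int r^{-j-2}\tilde Y^2\le\frac4{(j+1)^2}\int r^{-j}\tilde Y_r^2$ gives
$$\begin{aligned}\int r^{-j}\Big(\tilde Y_r^2+\frac{N-1-j}r\tilde Y\tilde Y_r\Big)&=\int r^{-j}\tilde Y_r^2+\frac{(N-1-j)(j+1)}2\int r^{-j-2}\tilde Y^2\\&\ge\Big(1-\frac2N\Big)\int r^{-j}\tilde Y_r^2.\end{aligned}$$
Consequently
$$\mathfrak a(\tilde X,\tilde X)\ge c\int e(\tilde X)\,dr,\qquad e(X):=\pi_1Q^2+\pi_2\big(Y_r^2+Y^2/r^2\big).\tag{3.3}$$

*Step 3. Conclusion.* Put $|X|^2=\pi_1P^2+\pi_2Y^2$. Let $\mathcal N_\rho(X)$ and $\mathcal D_\rho(X)$ be the integrals of $|X|^2$ and $e(X)$ over $(0,\rho)\times(-\rho^2,0)$. For a cutoff $\zeta$,
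$$|\mathfrak a(X,\zeta^2X)-\mathfrak a(\zeta X,\zeta X)|\le C\int\big(\zeta_r^2|X|^2+\pi_2|\zeta\zeta_r|Y^2/r\big)dr.$$
Test (3.2) with $\zeta^2X$, where $\zeta$ cuts off in space and time. By (3.3) and Young's inequality,
$$\mathcal D_\rho(X)\le C\rho^{-2}\mathcal N_{2\rho}(X).\tag{3.4}$$

For $0<h\le1\le\rho$ let $X^h(t)=X(t)-X(t-h)$, which is again a solution. With a spatial cutoff $\zeta$, (3.2) gives
$$\int\zeta^2|X^h(t)|^2dr=-\int_{t-h}^t\mathfrak a\big(X(t'),\zeta^2X^h(t)\big)dt'.$$
Integrating in $t$ and using the Cauchy–Schwarz inequality and (3.4), we obtain
$$\mathcal N_\rho(X^h)\le C\big(\mathcal D_{2\rho}(X)+\rho^{-2}\mathcal N_{2\rho}(X)\big)\le C\rho^{-2}\mathcal N_{4\rho}(X).$$

At infinity $\pi_1+\pi_2=O(r^{p-1})$, so $\mathcal N_\rho(X)\le C\rho^{2+p+2\theta}$. Two applications of the last inequality give
$$\mathcal N_\rho\big((X^h)^h\big)\le C\rho^{p+2\theta-2}\to0\quad\text{as }\rho\to\infty.$$
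Thus $X(r,t-jh)$ is affine in $j\in\mathbb N$. It is also bounded, so $X$ does not depend on $t$. Now (3.4) reads $\int_0^\rho e(X)\le C\rho^{p+2\theta-2}$. Hence $Y=0$ and $P_r=0$, and $P=0$ because it vanishes at the origin. ∎

We return to solutions of (1.1)–(1.3). Let $\mathcal C_\rho(t_0)=(0,\rho]\times[(t_0-\rho^2)_+,t_0]$, and define $\mu_1>\mu_*$ by $\mu_1^q=\mu_*^q+\frac14$.

**Lemma 3.2.** *Given $K$, there are $\tau_1(K)>0$ and, for each $\tau>0$, a number $\eta(K,\tau)>0$ with the following property. Let $\rho\le L$ and $t_0<T$, let (2.5) hold in $\mathcal C=\mathcal C_\rho(t_0)$, and suppose that either*

*(a) $\tau>0$ and $Z\le\eta$ in $\mathcal C$, or*

*(b) $0\le\tau\le\tau_1$, $t_0\ge\rho^2$ and $M\le\mu_1$ in $\mathcal C$.*

*Put $\Lambda=\sup_{\mathcal C}Z+\rho^2$, and add $\sup_{r\le\rho}(\rho/r)^\theta Z(r,0)$ to $\Lambda$ if $t_0<\rho^2$. Then*
$$Z(r,t_0)\le C(K,\tau)\,\Lambda\,(r/\rho)^\theta\qquad\text{for }r\le\rho.$$

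**Proof.** Let $d(r,t)=\rho-\max\{r,\sqrt{t_0-t}\}$ and $\Xi=\max_{\mathcal C}(d/r)^\theta Z$. It suffices to prove $\Xi\le C\Lambda$. If this fails, there is a sequence of solutions and cylinders with $\Xi_k/\Lambda_k\to\infty$. Along it, either (a) holds with $\tau$ fixed and $\eta_k\to0$, or (b) holds with $\tau_k\to0$.

Let $(r_k,t_k)$ be a maximum point, and let $Z_k$ and $d_k$ be the values of $Z$ and $d$ there. Since $Z_k\le\Lambda_k$, we have
$$d_k/r_k\to\infty,\qquad r_k^2/Z_k\le\rho_k^2/\Xi_k\to0.$$
Let $M_k,P_k,Y_k,\mathcal E_k,Q_k$ be the functions $M$, $P/Z_k$, $Y/Z_k$, $r_k\mathcal E/Z_k$, $r_kQ/Z_k$, evaluated at $(r_kr,t_k+r_k^2t)$ for $-t_k/r_k^2\le t\le0$. By maximality,
$$|P_k|+|Y_k|\le2r^\theta\quad\text{for }r,|t|^{1/2}\le\frac{d_k}{2r_k},\qquad(|P_k|+|Y_k|)(1,0)=1.\tag{3.5}$$
If the initial time $-t_k/r_k^2$ lies in this range, then $t_0<\rho^2$, and at that time $|P_k|+|Y_k|\le(\Lambda_k/\Xi_k)r^\theta$.

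The last two equations of (2.3) hold for the rescaled functions, with $\beta W$ replaced by $o(1)$ and with $Q_k=\partial_rP_k+\mathcal E_k$. On compact sets we also have
$$r\partial_rM_k=g(M_k)+Z_kP_k,\qquad r\partial_tM_k=Z_kQ_k,\qquad|\mathcal E_k|\le C\big(|Y_k|+o(1)\big)\partial_rM_k^q.\tag{3.6}$$
By (2.5), a subsequence of $M_k$ converges locally uniformly to some $M$.

*Case (a).* By Remark 2.4, a subsequence of $(P_k,Y_k)$ converges locally uniformly to some $(P,Y)$. If $t_k/r_k^2$ stays bounded, the convergence holds up to the initial time, where the limit vanishes. In that event (3.5) excludes $t_k/r_k^2\to0$, and we extend the limit by zero to earlier times.

Since $Z_k\to0$, (3.6) shows that $M$ is one of the functions (2.2). If $M$ is constant, then $\mathcal E_k\to0$ in $L^1_{\rm loc}$. If $M=M_\lambda$, then (2.4) gives
$$\mathcal E_k=\frac{(M_k-Z_kY_k)^q-M_k^q+O(r_k^2)}{Z_k}\,\partial_rM_k\to-(M^q)_rY.$$
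Thus $(P,Y)$ solves (3.1), and Lemma 3.1 contradicts (3.5).

*Case (b).* For any bounded sequence $t_k'\le0$, consider $Y_k(r,t_k'+\tau_k\sigma)$ for $\sigma\le0$. By Remark 2.4, a subsequence converges to a solution of $Y_\sigma=\mathcal LY$ bounded by $2r^\theta$. This solution is zero by Lemma 2.5. Hence $Y_k\to0$ locally uniformly, and $\mathcal E_k\to0$ in $L^1_{\rm loc}$.

By Remark 2.4 again, a subsequence of $P_k$ converges to a solution of
$$P_t=P_{rr}-\frac{N+1-M^q}rP_r,\qquad|P|\le2r^\theta,\qquad|P(1,0)|=1.$$
It is classical, since $P_r\in L^\nu_{\rm loc}$ and $M^q$ is Hölder continuous. As $N+2-M^q\ge\kappa-\frac14>\theta$, this contradicts Lemma 2.5. ∎

## 4. Rate and profile of the collapse

This section is devoted to the following criterion, which holds for every $\tau\ge0$.

**Proposition 4.1.** *Let $T<\infty$. Suppose that, whenever $\rho$ and $T-t$ are small,*
$$Z(r,t)\le C\Big(\sup_{\mathcal C_\rho(t)}Z+\rho^2\Big)\Big(\frac r\rho\Big)^\theta\qquad\text{for }r\le\rho.\tag{4.1}$$
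*Then the solution undergoes a standard collapse.*

We assume these hypotheses throughout the section, and constants may depend on the solution. We write $s=T-t$, always small, and
$$\delta=r+\sqrt s,\qquad\omega(\rho)=\rho^2+\sup\{Z(r,t):\ r\le\rho,\ s\le\rho^2\}.$$
An exponent $\gamma\in[\theta,2]$ is *admissible* if $\omega(\rho)=O(\rho^\gamma)$. By (4.1) with $\rho$ fixed, $\theta$ is admissible. If $\gamma$ is admissible, (4.1) with $\rho=\delta$ and the boundedness of $Z$ give
$$Z+r^2\le Cr^\theta\delta^{\gamma-\theta}\qquad\text{for }r\le L.\tag{4.2}$$

**Lemma 4.2.** *We have $M(0+,T)=\mu_*$. There is $\lambda(t)>0$ such that, for every admissible $\gamma$,*
$$|M-M_{\lambda(t)}|\le Cr^\theta\delta^{\gamma-\theta},\qquad\big(\lambda(t)/\sqrt s\big)^p\le Cs^{\gamma/2}.\tag{4.3}$$

**Proof.** Since $M_r\ge0$, we have $p(M-\mu_*)\le-g(M)\le P\le Cr^\theta$. Lemma 2.2 provides $(r_k,t_k)\to(0,T)$ with $M(r_k,t_k)\ge c$.

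Suppose that $M(r,T)<\mu_*$ for some $r$. Then $g(M(\cdot,t_k))\ge c'>0$ on $[r_k,r]$ for large $k$, and
$$M(r,t_k)\ge\int_{r_k}^r\big(g(M)+P\big)\frac{d\rho}\rho\to\infty.$$
This is impossible, so $M(0+,T)=\mu_*$.

Let $\mu_0\in(0,\mu_*)$ satisfy $g'(\mu_0)=\theta$. Define $r_0(t)$ and $\lambda(t)$ by $M(r_0,t)=M_\lambda(r_0)=\mu_0$, so that $\lambda/r_0$ is a constant. The function $y=r^{-\theta}(M-M_\lambda)$ solves
$$ry_r=(k-\theta)y+r^{-\theta}P,\qquad y(r_0)=0,\qquad k=\frac{g(M)-g(M_\lambda)}{M-M_\lambda}.$$
By strict concavity, $k\le\theta$ for $r\ge r_0$ and $k\le\theta-c$ for $r\ge2r_0$. Likewise $k\ge\theta$ for $r\le r_0$ and $k\ge\theta+c$ for $r\le r_0/2$. Hence $|y(r)|\le C\sup\rho^{-\theta}|P(\rho,t)|$, the supremum being taken between $r$ and $r_0$. This proves the first bound in (4.3) for $\gamma=\theta$. It also proves it for every admissible $\gamma$ once we know that $\lambda=O(\sqrt s)$.

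Next define
$$J(r,t)=\int_0^r(M-\mu_*)\rho\,d\rho,\qquad\text{so that}\qquad J_t=P+\int_0^r\mathcal E\,d\rho,\quad J(r,T)\ge0.\tag{4.4}$$
Fix $r=\sqrt s$ and integrate from $t$ to $T$. By (2.4) and (4.2), $-J(\sqrt s,t)\le Cs^{1+\gamma/2}$. Whenever the first bound in (4.3) holds, it follows that
$$\min\big\{1,(\lambda/\sqrt s)^p\big\}\le\frac Cs\int_0^{\sqrt s}(\mu_*-M_\lambda)\rho\,d\rho\le Cs^{\gamma/2}.$$
Taking $\gamma=\theta$ gives $\lambda=o(\sqrt s)$. Both bounds then follow for every admissible $\gamma$. ∎

We extend $M$ by the constant $M(L)$ for $r>L$, and extend $J$ by its defining integral. With $z=r^2/4s$, set
$$E_0(t)=\int_0^\infty(M-\mu_*)e^{-z}dz,\qquad E_1(t)=\int_0^Lze^{-z}M_r\,dr>0.$$

**Lemma 4.3.** *Let $\gamma$ be admissible, and let $0<\gamma'\le\gamma(1+\theta/p)$ with $\gamma'\ne\kappa$. Then, for some $a\in\mathbb R$,*
$$E_0=O(s^{\gamma'/2}),\qquad E_1=as^{\kappa/2}+O(s^{\gamma'/2}).$$

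**Proof.** Write $J_t=J_{rr}+\frac{p-1}rJ_r+f$. The function $f$ is bounded for $r>L$. For $r<L$, (4.4) gives
$$f=-g(M)-p(M-\mu_*)+\int_0^r\mathcal E\,d\rho.$$
The sum of the first two terms is $O((M-\mu_*)^2)$. For the last term, use (2.4) and (4.2), integrate by parts, and apply $|M^q-\mu_*^q|\le C|M-\mu_*|$ with (4.3):
$$\int_0^r|\mathcal E|\,d\rho\le C\delta^{\gamma-\theta}\int_0^r\rho^\theta(M^q-\mu_*^q)_\rho\,d\rho\le C\delta^{\gamma-\theta}\big(\lambda^\theta+\delta^{\gamma+\theta}\big).$$
Therefore
$$|f|\le C\big(\min\{1,(\lambda/r)^{2p}\}+\delta^{2\gamma}+\delta^{\gamma-\theta}\lambda^\theta\big).$$
The first term has integral $C\lambda^2$ against $r\,dr$. Since $\theta<\kappa$, (4.3) yields, for bounded $\sigma$,
$$\int_0^\infty|f(r,t)|\,e^{-r^2/8\sigma}r\,dr\le C\sigma^{1+\gamma'/2}\qquad\text{if }\sigma\ge s.\tag{4.5}$$

The function $G(r,\sigma)=r\sigma^{-1-\kappa/2}e^{-r^2/4\sigma}$ solves the adjoint equation $G_\sigma=G_{rr}-(p-1)(G/r)_r$. It also satisfies $|\partial_\sigma^jG|\le C_j\,r\sigma^{-1-j-\kappa/2}e^{-r^2/8\sigma}$. Put
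$$\Phi(t,\sigma)=\int_0^\infty JG\,dr=4\sigma^{p/2}\int_0^\infty\big(M(\sqrt{4\sigma z},t)-\mu_*\big)e^{-z}dz.\tag{4.6}$$
Then
$$(\partial_t-\partial_\sigma)\partial_\sigma^j\Phi=\int_0^\infty f\,\partial_\sigma^jG\,dr,\qquad j=0,1,\tag{4.7}$$
and
$$\Phi(t,s)=4s^{p/2}E_0,\qquad\Phi_\sigma(t,s)=4s^{-\kappa/2}\big(\tfrac p2E_0+E_1\big).$$
By (4.5) and (4.7), the time derivatives of these two quantities are $O(s^{(\gamma'-\kappa)/2})$ and $O(s^{(\gamma'-\kappa)/2-1})$. The first quantity tends to zero as $t\to T$, because $E_0$ is bounded. Integration in time proves the lemma. ∎

The next two lemmas improve the admissible exponent and exclude $a=0$. Both rely on the positivity of $u$.

**Lemma 4.4.** *If $|E_0|+E_1=O(s^{\gamma'/2})$ with $\gamma'\le2$, then every $\gamma\in[\theta,\gamma')$ is admissible.*

**Proof.** Since $M$ is nondecreasing, $\iint|M(z)-M(z')|e^{-z-z'}dz\,dz'\le2E_1$. Also $\int rM_re^{-z}dz=2E_1$. Hence
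$$\int\big(|M-\mu_*|+|P|\big)e^{-z}dz\le Cs^{\gamma'/2}.\tag{4.8}$$

If $\gamma$ is not admissible, we can choose $\rho_k\to0$ such that
$$\omega(\rho_k)/\rho_k^\gamma\to\infty,\qquad\omega(\rho)\le2(\rho/\rho_k)^\gamma\omega(\rho_k)\quad\text{for }\rho\ge\rho_k.$$
Let $(P_k,Y_k)(r,t)=(P,Y)(\rho_kr,T+\rho_k^2t)/\omega(\rho_k)$. By (4.1), these functions are $O(r^\theta)$ on bounded sets, uniformly in $k$. By Remark 2.4, a subsequence converges uniformly on bounded sets to some $(P_\infty,Y_\infty)$. If $\tau=0$, we use here that $Y=O(r^2)$, so that $Y_\infty=0$.

The limit is not zero, because $\rho_k^2=o(\omega(\rho_k))$. It grows at most like $(1+r+|t|^{1/2})^\gamma$.

By (4.8), $P_\infty=0$, and the rescaled functions $(M-\mu_*)/\omega(\rho_k)$ tend to zero in $L^1_{\rm loc}$ for $t<0$. For $\tau>0$, (2.3) then gives $\tau\partial_tY_\infty=\mathcal LY_\infty$. Since $\gamma<N$, Lemma 2.5 yields $Y_\infty=0$, a contradiction. ∎

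**Lemma 4.5.** *For every $\varepsilon\in(0,\frac12)$ we have $E_1\ge c\,s^{1+3\varepsilon}$ for small $s$.*

**Proof.** Let $n=p+2+\varepsilon$, $y=r/\sqrt s$, $\varphi=y^ne^{-y^2/4}$ and $E=\int_0^L\varphi M_r\,dr$. We use (2.1) and integrate by parts twice. The boundary term $-\varphi_rM_r$ at $r=L$ is nonnegative for small $s$. Thus
$$s\frac{dE}{dt}\ge\int_0^L\Big[-1+(\mu_*^q+\varepsilon-V)\Big(\frac n{y^2}-\frac12\Big)\Big]\varphi M_r\,dr.$$

By (2.4), (4.2) and (4.3), there is $r_1>0$ such that, for small $s$,
$$V\le\mu_*^q+\varepsilon\ \text{ for }r\le r_1,\qquad V\ge\mu_*^q-\varepsilon\ \text{ for }\sqrt s\le r\le r_1.$$
The bracket is therefore at least $-1-\varepsilon$ for $r\le r_1$, and at least $-C$ everywhere.

The latter bound gives $E\ge cs^C$. The region $r\ge r_1$ contributes only $O(e^{-c/s})=o(E)$. Hence $s\,dE/dt\ge-(1+2\varepsilon)E$ for small $s$, and $E\ge cs^{1+2\varepsilon}$. Splitting the integral at $z=4|\log s|$ gives $E\le C|\log s|^nE_1+Cs^3$, and the lemma follows. ∎

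**End of the proof of Proposition 4.1.**

*Step 1. The leading coefficient is positive.* Let $\bar\gamma$ be the supremum of the admissible exponents. Lemma 4.3 applies with some $\gamma'>\bar\gamma$.

Suppose that $\bar\gamma<\kappa$ or $a=0$. Then $|E_0|+E_1=O(s^{\gamma''/2})$ for some $\gamma''>\bar\gamma$. Lemma 4.5 forces $\gamma''\le2$, and Lemma 4.4 then contradicts the definition of $\bar\gamma$.

Thus every $\gamma\in[\theta,\kappa)$ is admissible, and
$$\Phi(t,s)\to0,\qquad\Phi_\sigma(t,s)\to4a>0\qquad\text{as }t\to T.$$
Fix $0<\varepsilon<\kappa\theta/(2p)$. Then (4.5) holds with $\gamma'=\kappa+2\varepsilon$.

*Step 2. Expansion of $\Phi$.* Fix a small $s_1>0$. For $s,\sigma\ll s_1$ put $h=\sigma-s$ and $\ell=\sigma+s$. Writing $f$ for $f(r,T-s')$, we obtain from (4.7)
$$\begin{aligned}\Phi(T-s,\sigma)&=\Phi(T-s_1,s_1+h)+\int_s^{s_1}\!\!\int f\,G(r,s'+h)\,dr\,ds',\\0&=\Phi(T-s_1,s_1)+\int_0^{s_1}\!\!\int f\,G(r,s')\,dr\,ds',\\4a&=\Phi_\sigma(T-s_1,s_1)+\int_0^{s_1}\!\!\int f\,G_\sigma(r,s')\,dr\,ds'.\end{aligned}$$
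From the first identity subtract the second and $h$ times the third. We estimate the result by Taylor's formula and (4.5).

- The terms at time $T-s_1$ give $O(h^2)$.
- The range $s'\ge2\ell$ gives at most $Ch^2\int_{2\ell}^{s_1}s'^{\,\varepsilon-2}ds'\le C\ell^{1+\varepsilon}$.
- In the range $s'\le2\ell$, the last two identities give $O(\ell^{1+\varepsilon})$. The first gives at most $C\ell^{1+\varepsilon+\kappa/2}\int_\sigma^{3\ell}\sigma'^{\,-1-\kappa/2}d\sigma'$.

Therefore
$$|\Phi(T-s,\sigma)-4a(\sigma-s)|\le C(\sigma+s)^{1+\varepsilon}(1+s/\sigma)^{\kappa/2}.\tag{4.9}$$

*Step 3. The rate.* Take $\sigma=s^{1+\varepsilon}$. Then (4.9) gives $\Phi(T-s,\sigma)\sim-4as$.

Apply (4.3) with $\gamma$ close to $\kappa$. It gives $\lambda^2=o(\sigma)$. It also shows that replacing $M$ by $M_\lambda$ in (4.6) produces an error $O(\sigma^{p/2}s^{\gamma/2})=o(s)$.

We have $\mu_*-M_\lambda\le(N-1)\mu_*(\lambda/r)^p$, with asymptotic equality as $\lambda/r\to0$. Dominated convergence in (4.6) thus yields
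$$2^{-p}(N-1)\mu_*\Gamma(\kappa/2)\,\lambda^p\sim as.$$
In other words,
$$\lambda(t)^p\sim c_0(T-t),\qquad c_0=\frac{2^pa}{(N-1)\mu_*\Gamma(\kappa/2)}.\tag{4.10}$$

*Step 4. The profiles.* Lemma 4.2 gives (1.7) with $u_*=r^{1-N}M_r(\cdot,T)$. Letting $s\to0$ in (4.9), we find
$$\int_0^Le^{-r^2/4\sigma}M_r(r,T)\,dr\sim a\sigma^{\kappa/2}\qquad\text{as }\sigma\to0.$$
We use Karamata's theorem [5, XIII.5]: if $F$ is nondecreasing, $F(0)=0$ and $\int e^{-x/\sigma}dF(x)\sim a\sigma^\alpha$ as $\sigma\to0$, then $F(x)\sim ax^\alpha/\Gamma(1+\alpha)$ as $x\to0$. With $x=r^2/4$ it gives
$$M(r,T)-\mu_*\sim\frac{a\,r^\kappa}{2^\kappa\Gamma(1+\kappa/2)}=\frac{(N-1)\mu_*c_0}{2\kappa}\,r^\kappa,$$
which is (1.9).

Finally, Lemma 2.2 and (4.3) give $\lambda(t')\le CS(t)^{-1/N}$. Since $t'\le t$, (4.10) implies $S(t)\le C\lambda(t)^{-N}$. After rescaling by $\lambda(t)$, both $u$ and its drift are therefore bounded on $[t-\lambda(t)^2,t]$.

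Interior Hölder estimates make the functions $\lambda^Nu(\lambda\,\cdot,t)$ locally equicontinuous. By (4.3) their only possible limit is $U$. The bound $u\le K|x|^{-N}$ makes the convergence uniform, and (1.8) follows. ∎

## 5. Universality and existence of the collapse

**End of the proof of Theorem 1.1.** Let $\tau\le1$, $m\le\bar m$ and $T<\infty$. We claim that $\bar\mu:=M(0+,T)<\mu_1$ if $\tau$ is small in terms of $\bar m$.

By (2.5) and local $W^{2,1}_j$ estimates, the functions $M(\rho r,T+\rho^2t)$ have subsequential limits $M_\infty$ as $\rho\to0$. Each limit solves a linear parabolic equation with locally bounded drift in $r>0$, $t\le0$.

We have $M_\infty(r,0)=\bar\mu$, and (2.5) gives $M_\infty(\infty,t)=\bar\mu$. By monotonicity $M_\infty\le\bar\mu$, so the strong maximum principle yields $M_\infty\equiv\bar\mu$.

Suppose that $\bar\mu\ge\mu_1$, and take $\mu=(\mu_*+\mu_1)/2$. Then $r_\mu(t)=o(\sqrt{T-t})$, and so $I_\mu(t)=o(T-t)$. On the other hand, Lemmas 2.1(ii) and 2.3 give
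$$I_\mu'\le-p(\mu-\mu_*)+CK(\bar m)\sqrt\tau+o(1)\qquad\text{as }t\to T.$$
For small $\tau$ this implies $I_\mu(t)\ge c(T-t)$. The contradiction proves the claim.

By continuity and monotonicity, $M\le\mu_1$ near $(0,T)$. There (2.5) holds with the constant $K(\bar m)$. If also $\tau\le\tau_1(K(\bar m))$, Lemma 3.2(b) gives (4.1), and Proposition 4.1 applies. ∎

For arbitrary $\tau$ we use the following estimate. Its constants do not depend on how concentrated the data are.

**Lemma 5.1.** *Let $\tau\ge0$, let $K_0$ be as in Lemma 2.1, and suppose that $Z(r,0)\le K_0r^\theta$. There are $A,T_0>0$, depending only on $K_0$ and $\tau$, such that*
$$|Y|\le Ar^\theta\qquad\text{for }t<\min\{T,T_0\}.$$
*If $T\le T_0$, the solution undergoes a standard collapse.*

**Proof.** For $\tau=0$ this follows from Lemma 2.1 and Theorem 1.1. Let $\tau>0$. Take $K$ from Lemma 2.1 and $\eta=\eta(K,\tau)$ from Lemma 3.2. Fix $\rho_0<L/2$ with $2K_0(2\rho_0)^\theta\le\eta/4$.

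As long as $Z\le\eta$ for $r\le\rho_0$, Lemma 3.2(a) gives $Z\le Ar^\theta$ there, with $A=A(K_0,\tau)$. Choose $r_1<\rho_0$ with $Ar_1^\theta\le\eta/2$. On $[r_1,\rho_0]$, Remark 2.4 gives $Z\le\eta/4+Ct^\alpha$ for some $\alpha>0$. Choose $T_0$ with $CT_0^\alpha\le\eta/4$.

By continuity, $Z\le\eta/2$ on $(0,\rho_0]$ for all $t<\min\{T,T_0\}$. Since $Z$ is bounded for $r\ge\rho_0$, the first assertion follows after enlarging $A$. If $T\le T_0$, Lemma 3.2(a) gives (4.1), and Proposition 4.1 applies. ∎

**End of the proof of Theorem 1.2.** Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. For small $\rho,\lambda>0$, define data by
$$M(r,0)=M_\lambda(r)+\rho^\theta\zeta(r/\rho)+c\,r^N$$
and, if $\tau>0$, by $W(r,0)=(1-\zeta(r/L))M(r,0)$. The constant $c$ is chosen so that the mass is $m$. It is positive for small $\rho$, because $m>m_c$.

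Put $\mu=\mu_*+\rho^\theta$. Since $rM_\lambda'=g(M_\lambda)$ and $g$ is locally Lipschitz, there is $K_0$ independent of $\rho$ and $\lambda$ such that
$$m+\tau+\sup_r\big(r^Nu_0+|W(r,0)|+r^{-\theta}Z(r,0)\big)<K_0.\tag{5.1}$$
Also $I_\mu(0)\le\frac12\rho^{2+\theta}+\int_0^L(\mu_*-M_\lambda)\,r\,dr$. Hence, for $\lambda$ small in terms of $\rho$,
$$M(L,0)>\mu,\qquad I_\mu(0)<\rho^{2+\theta}.\tag{5.2}$$
Conditions (5.1) and (5.2) define an open set of data, which contains data of mass $m$.

Consider any solution with data in this set. For $r<r_\mu$, monotonicity gives $I_\mu\ge(\mu-M(r,t))r^2/2$. By Lemmas 2.3 and 5.1, for $t<\min\{T,T_0\}$,
$$I_\mu'\le-p\rho^\theta+C\int_0^\mu\Big(\frac{2I_\mu}{\mu-\xi}\Big)^{\theta/2}\xi^{q-1}d\xi\le-p\rho^\theta+C_1I_\mu^{\theta/2},$$
where $C_1$ does not depend on $\rho$.

Choose $\rho$ so small that $C_1\rho^{\theta^2/2}\le p-1$ and $\rho^2<T_0$. By (5.2), $I_\mu$ decreases and $I_\mu'\le-\rho^\theta$. Since $I_\mu\ge0$, we conclude that $T\le\rho^2<T_0$. Lemma 5.1 then shows that the collapse is standard. ∎

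**Remark 5.2.** The smallness of $\tau$ in Theorem 1.1 serves only to obtain (4.1). For any $\tau>0$, Lemma 3.2(a) and Proposition 4.1 show that a finite time blow-up is a standard collapse whenever $Z(r,t)\to0$ as $(r,t)\to(0,T)$.

## References

1. N. Bellomo, M. Winkler, Finite-time blow-up in a degenerate chemotaxis system with flux limitation, Trans. Amer. Math. Soc. Ser. B 4 (2017).
2. F. Buseghin, C. Collot, Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller–Segel system, arXiv:2606.20870.
3. T. H. Colding, W. P. Minicozzi II, Optimal bounds for ancient caloric functions, Duke Math. J. 170 (2021).
4. C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, Refined description and stability for singular solutions of the 2D Keller–Segel system, Comm. Pure Appl. Math. 75 (2022).
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Wiley, 1971.
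6. K. Fujie, T. Senba, Global existence and boundedness of radial solutions to a two dimensional fully parabolic chemotaxis system with general sensitivity, Nonlinearity 29 (2016).
7. M. A. Herrero, J. J. L. Velázquez, Singularity patterns in a chemotaxis model, Math. Ann. 306 (1996).
8. M. A. Herrero, J. J. L. Velázquez, A blow-up mechanism for a chemotaxis model, Ann. Scuola Norm. Sup. Pisa 24 (1997).
9. W. Jäger, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992).
10. E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970).
11. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
12. N. Mizoguchi, Refined asymptotic behavior of blowup solutions to a simplified chemotaxis system, Comm. Pure Appl. Math. 75 (2022).
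13. T. Nagai, Blow-up of radially symmetric solutions to a chemotaxis system, Adv. Math. Sci. Appl. 5 (1995).
14. M. Negreanu, J. I. Tello, On a parabolic-elliptic system with gradient dependent chemotactic coefficient, J. Differential Equations 265 (2018).
15. E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.
16. B. Perthame, N. Vauchelet, Z. Wang, The flux limited Keller–Segel system; properties and derivation from kinetic equations, Rev. Mat. Iberoam. 36 (2020).
17. P. Raphaël, R. Schweyer, On the stability of critical chemotactic aggregation, Math. Ann. 359 (2014).
18. L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997).
19. T. Suzuki, *Free Energy and Self-Interacting Particles*, Birkhäuser, 2005.
20. J. I. Tello, Blow up of solutions for a parabolic-elliptic chemotaxis system with gradient dependent chemotactic coefficient, Comm. Partial Differential Equations 47 (2022).
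21. M. Winkler, A critical blow-up exponent for flux limitation in a Keller–Segel system, Indiana Univ. Math. J. 71 (2022).
22. J. Yan, Y. Li, Existence and boundedness of solutions for a Keller–Segel system with gradient dependent chemotactic sensitivity, Electron. J. Differential Equations 2020, No. 122.
23. Y. Zhou, C. Liu, Boundedness and blow-up for a quasilinear Keller–Segel system with flux limitation and indirect signal production, arXiv:2607.07130.
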